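\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Code}{\mathbb{C}}
\newcommand{\Target}{\mathbb{D}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\bproof}{\noindent\emph{Proof: }}
\newcommand{\eproof}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Unavoidable Minors: Structure of Good Codes and\\ Hardness of ML Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether any asymptotically good binary linear code has an efficient, exact maximum likelihood (ML) decoder. We first show that every code of dimension $k$ and constant relative distance can be punctured and shortened until its parity-check columns have polynomially small bias. We then prove that it can be punctured and shortened to \emph{any} prescribed linear code of dimension at most $c\log^2k$ and length at most $k^c$, where $c>0$ is an absolute constant. This result is unconditional. It gives a quantitative form of the binary case of a theorem of Nelson and van Zwam, with no appeal to matroid structure theory. It follows that a soft-decision ML decoder for any one such code decides 3-SAT on $c\log^2k$ variables. Under the non-uniform exponential time hypothesis, ML decoding of \emph{every} asymptotically good family of binary linear codes therefore takes $n^{\Omega(\log n)}$ operations at blocklength $n$, whatever preprocessing of the code is allowed. In particular, under this hypothesis no polynomial-time refinement of LP decoding is exact on any good family of expander codes.
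\end{abstract}

\section{Introduction}

Maximum likelihood (ML) decoding of a binary linear code amounts to maximizing a linear function over its codewords. The linear programming (LP) decoder of Feldman, Wainwright and Karger~\cite{FWK} solves a relaxation of this problem, and returns either an ML codeword or a fractional pseudocodeword. Dimakis, Gohari and Wainwright~\cite{DGW} showed that on expander codes, part of the gap between LP and ML decoding can be closed by guessing facets of the relaxed polytope. Their bit-guessing algorithm runs in polynomial time, and with high probability it finds the ML codeword whenever only polynomially many pseudocodewords have higher likelihood. It is natural to ask whether the whole gap can be closed. The NP-hardness of ML decoding does not answer this question, since the code is ours to choose. One family of good codes with one efficient exact decoder would suffice. In this paper we show that, under a standard complexity hypothesis, there is no such family of binary linear codes.

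\subsection{Background and previous work}

Berlekamp, McEliece and van Tilborg~\cite{BMvT} proved that ML decoding is NP-hard when the code is part of the input. Bruck and Naor~\cite{BN} exhibited codes that remain hard after unlimited preprocessing, and Stephens-Davidowitz and Vaikuntanathan~\cite{SDV} gave exponential lower bounds for such codes under fine-grained hypotheses. Guruswami and Vardy~\cite{GV} proved hardness for Reed--Solomon codes with suitably chosen evaluation points. In each case the hard code is built by the reduction. Guruswami and Vardy also pointed out that no nontrivial useful family of codes was known to have a polynomial-time ML decoder, and that finding one would be a breakthrough.

Exact polynomial-time decoders do exist for cycle codes of graphs and for certain related classes that are closed under \emph{minors}, that is, under puncturing and shortening~\cite{GT}. Kashyap~\cite{Kashyap} showed that these classes are not asymptotically good, and left open whether some other good family can be ML decoded in polynomial time. The result closest to ours is due to Nelson and van Zwam~\cite{NvZ}. Confirming a conjecture of Geelen, Gerards and Whittle~\cite{GGW}, they showed that every fixed binary linear code is a minor of some member of every good binary family. Their proof, which covers all finite fields, rests on a deep structure theorem announced in~\cite{GGW}, and it gives no explicit bound on the size of the minors. Minors of polynomial size are known to occur in \emph{random} binary matroids~\cite{AFFMP}.

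Size is what matters for decoding. A minor of dimension $O(\log n)$ can be decoded by exhaustive search in time polynomial in $n$, so its presence does not obstruct efficient decoding. To prove hardness in this way, one must find prescribed minors of superlogarithmic dimension in a code about which nothing is known except its parameters.

\subsection{Our contributions}

Our main structural result (Theorem~\ref{ThmMinor}) provides such minors. For every $\delta>0$, a binary linear code of relative distance $\delta$ and sufficiently large dimension $k$ has as a minor every binary linear code of dimension at most $(\log_2k)^2/2000$ and length at most $k^{1/40}$. We have not optimized the constants. The central step (Theorem~\ref{ThmBias}) is to find a minor whose parity-check columns have polynomially small bias. For this step we show that random puncturing opens a gap in the set of possible biases, and that the gap forces the strongly biased parity checks to have additive structure. Small bias survives any further puncturing, which lets us insert the generators of the target code one at a time.

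We then apply this result to decoding. An ML decoder for any code as above decides 3-SAT on $\Theta(\log^2k)$ variables (Theorem~\ref{ThmHard}). Under the non-uniform exponential time hypothesis, every good family therefore requires decoders of size $n^{\Omega(\log n)}$. This answers Kashyap's question in the negative, subject to the hypothesis. Some hypothesis is unavoidable at present, since all linear codes have polynomial-time ML decoders if $\mathrm{P}=\mathrm{NP}$. To our knowledge, no superpolynomial lower bound valid for all good codes and all decoding algorithms was known under any standard hypothesis. As in~\cite{DGW,Kashyap}, the decoder receives an arbitrary cost vector, so the result concerns worst-case soft-decision decoding.

Section~\ref{SecBackground} collects definitions and tools. Section~\ref{SecStructure} constructs the small-bias minor, and Section~\ref{SecEmbed} embeds arbitrary codes in it. Section~\ref{SecHard} derives the lower bound for decoding, and Section~\ref{SecConclusions} discusses what remains open.

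\section{Background}
\label{SecBackground}

All codes are binary and linear, and all vector spaces are finite-dimensional over $\F$. We write $\log$ for the logarithm to base two, and $[n]=\{1,\ldots,n\}$.

\subsection{Codes and their minors}

A code $\Code\subseteq\F^n$ has \emph{relative distance at least} $\delta$ if every nonzero codeword has weight at least $\delta n$. A family of codes with blocklengths tending to infinity is \emph{asymptotically good}, or simply good, if its rates and relative distances are bounded away from zero.

\begin{definition}
For disjoint sets $T,P\subseteq[n]$, let
\[
\Code[T;P]=\{x_T \,:\, x\in\Code,\ x_i=0\text{ for all }i\notin T\cup P\}.
\]
A code is a \emph{minor} of $\Code$ if it equals some $\Code[T;P]$ after a relabeling of coordinates.
\end{definition}

Thus the coordinates in $P$ are punctured, and those outside $T\cup P$ are shortened. A minor of a minor is again a minor.

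Suppose that a code is given by parity-check columns $h_1,\ldots,h_n$, so that $\Code=\{x:\sum_ix_ih_i=0\}$. Write $\spn{P}$ for the span of the columns indexed by $P$. Then
\begin{equation}
\label{EqnMinor}
\Code[T;P]=\Big\{x\in\F^T \,:\, \sum_{t\in T}x_th_t\in\spn{P}\Big\}.
\end{equation}
Puncturing $P$ therefore amounts to reducing the columns modulo $\spn{P}$.

\subsection{ML decoding with preprocessing}

On a memoryless channel, an ML codeword is a maximizer of
\begin{equation}
\label{EqnML}
\sum_{i=1}^n\gamma_ix_i\qquad\text{over }x\in\Code,
\end{equation}
where $\gamma_i$ is the log-likelihood ratio of bit $i$. On the additive white Gaussian noise channel, every real vector $\gamma$ can occur. We shall need only small integer costs.

\begin{definition}
Let $\Code$ have length $n$ and dimension $k$. An \emph{ML decoder} for $\Code$ is a Boolean circuit that, given any $\gamma\in\{-k,\ldots,k\}^n$ in binary, outputs a maximizer of~\eqref{EqnML}. Its \emph{size} is its number of gates.
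\end{definition}

The circuit may depend on $\Code$ in any way, which is the usual model of unlimited preprocessing~\cite{BN,GV}. A polynomial-time algorithm yields decoders of polynomial size.

By the \emph{non-uniform exponential time hypothesis} (ETH) we mean the following circuit version of the hypothesis of Impagliazzo and Paturi~\cite{IP}. There is a constant $c_0>0$ such that, for all large $b$, every circuit deciding satisfiability of 3-CNF formulas on $b$ variables has size at least $2^{c_0b}$. It is used only in Corollary~\ref{CorHard} and the remarks after it.

\subsection{Bias and additive structure}

Let $(h_e)_{e\in E}$ be a nonempty finite list of vectors in a space $W$, and let $W^*$ be the space of linear functionals on $W$. Throughout, a random index $e$ is uniform in $E$. The \emph{bias} of $f\in W^*$ is
\[
\beta(f)=\Ex_e\,(-1)^{f(h_e)},\qquad\text{so that}\qquad
\Pr_e[f(h_e)=0]=\frac{1+\beta(f)}2 .
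\]
Following Naor and Naor~\cite{NN}, we call the list \emph{$\eps$-biased} if $|\beta(f)|\le\eps$ for all $f\ne0$. The image of an $\eps$-biased list in any quotient of $W$ is again $\eps$-biased.

For $P\subseteq E$, let $P^\perp$ be the space of functionals that vanish on $\spn{P}$. These are the functionals of $W/\spn{P}$. Hence the image of the whole list $(h_e)_{e\in E}$ in $W/\spn{P}$ is $\eps$-biased exactly when $|\beta(f)|\le\eps$ for all nonzero $f\in P^\perp$.

We use two standard consequences of the orthogonality of characters. First, let $H\subseteq W^*$ be a subspace, and let $H^\perp\subseteq W$ be the common kernel of its elements. For any coset $f_0+H$,
\begin{equation}
\label{EqnCoset}
\frac1{|H|}\sum_{f\in f_0+H}\beta(f)
=\Ex_e\Big[(-1)^{f_0(h_e)}\,\mathbf 1\{h_e\in H^\perp\}\Big]
\le\Pr_e[h_e\in H^\perp].
\end{equation}
Second, let $\sigma$ be the sum of $u\ge1$ independent random entries of an $\eps$-biased list. For any subspace $Y\subseteq W$ and any $y\in W$,
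\begin{equation}
\label{EqnSmooth}
\big|\Pr[\sigma\in y+Y]-2^{\dim Y-\dim W}\big|\le\eps^u .
\end{equation}
Indeed, this probability is the average of $(-1)^{f(y)}\beta(f)^u$ over the functionals $f$ that vanish on $Y$, and $f=0$ contributes $2^{\dim Y-\dim W}$.

Our structural results use one theorem from the literature, in the following form.

\begin{lemma}[Balog--Szemer\'edi--Gowers, Ruzsa]
\label{LemAdditive}
For every $\alpha\in(0,1]$ there is $\eta(\alpha)\in(0,1]$ with the following property. Let $S$ be a nonempty subset of a space $V$, and suppose that $f_1+f_2=f_3+f_4$ has at least $\alpha|S|^3$ solutions in $S^4$. Then there are a subspace $H\subseteq V$ and an element $f_0\in V$ with
\[
|S\cap(f_0+H)|\ge\eta(\alpha)\max\{|S|,|H|\}.
\]
\end{lemma}

The Balog--Szemer\'edi--Gowers theorem~\cite{BS,Gowers} gives a subset $S'\subseteq S$ with $|S'|\ge|S|/K$ and $|S'+S'|\le K|S'|$, where $K$ depends only on $\alpha$. Ruzsa's theorem~\cite{Ruzsa} places $S'$ in a coset of a subspace of size at most $K^22^{K^4}|S'|$. Together they give the lemma.

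\section{Structure of good codes}
\label{SecStructure}

In this section and the next, we fix $\delta\in(0,1]$ and a code $\Code$ of length $n$, dimension $k$ and relative distance at least $\delta$. We assume throughout that $k$ is \emph{large}, meaning larger than a threshold that depends only on $\delta$. Set
\begin{equation}
\label{EqnParams}
j=\lfloor k^{1/20}\rfloor,\qquad \eps=k^{-1/5},\qquad
w=2\Big\lfloor\frac{\delta j}{8\ln k}\Big\rfloor .
\end{equation}
Then $w$ is a positive even integer, and $\delta j/5\le w\ln k\le\delta j/4$.

We first find a minor with only $j$ parity checks and no short dependencies among its columns. We then turn this property into small bias.

\subsection{A high-rate minor}

The first step is an argument of Gilbert--Varshamov type.

\begin{proposition}
\label{PropHighRate}
There are vectors $h_1,\ldots,h_k\in\F^j$, any $w$ of which are linearly independent, such that
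\[
\Code_1=\Big\{u\in\F^k \,:\, \sum_{e=1}^ku_eh_e=0\Big\}
\]
is a minor of $\Code$.
\end{proposition}

\bproof
Relabel the coordinates so that $[k]$ is an information set. For $u\in\F^k$, let $x(u)$ be the codeword that agrees with $u$ on $[k]$. If $u$ is nonzero and has weight at most $w$, then $x(u)$ has at least $\delta n-w\ge\delta n/2$ ones outside $[k]$.

Draw $p_1,\ldots,p_j$ independently and uniformly from $[n]\setminus[k]$. There are at most $k^w$ nonzero vectors $u$ of weight at most $w$. The probability that $x(u)$ vanishes at all of $p_1,\ldots,p_j$ for one of them is at most
\[
k^w(1-\delta/2)^j\le\exp(\delta j/4-\delta j/2)<1 .
\]
Fix a choice for which this does not happen, and define $h_1,\ldots,h_k$ by
\[
\sum_eu_eh_e=\big(x(u)_{p_1},\ldots,x(u)_{p_j}\big)\qquad\text{for all }u\in\F^k.
\]
Any $w$ of these vectors are linearly independent. If $P$ is the set of coordinates outside $[k]$ that were not drawn, then $\Code_1=\Code[[k];P]$.
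\eproof

\subsection{Minors of small bias}

Further puncturing may create short dependencies among the columns of $\Code_1$. The next theorem replaces the absence of such dependencies by a property that puncturing cannot destroy.

\begin{theorem}
\label{ThmBias}
Let $k$ be large, and let $h_1,\ldots,h_k\in\F^j$ be vectors any $w$ of which are linearly independent. Then there are sets $P\subseteq E\subseteq[k]$ such that the space $\spn{E}/\spn{P}$ has dimension at least $\delta j/80$, and the image of $(h_e)_{e\in E}$ in this space is $\eps$-biased.
\end{theorem}

\bproof
We use the constants
\[
\kappa=\frac{\delta}{20},\qquad \theta=\frac\kappa4,\qquad
\eta=\eta(\theta^4/4),\qquad \mu=\frac{\eta\theta}2,
\]
where $\eta(\cdot)$ comes from Lemma~\ref{LemAdditive}. They depend only on $\delta$. We also put $r=\lfloor\kappa\theta j/50\rfloor$. Since $k$ is large,
\begin{equation}
\label{EqnLarge}
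\eps\le\min\{\theta^2/2,\ \mu\},\qquad r\ge\kappa\theta j/100,\qquad 2^r\ge1/\eta .
\end{equation}

We begin with the choice of $E$. Call a nonempty set $E\subseteq[k]$ \emph{spread} if every subspace of codimension at least $r$ in $\spn{E}$ contains $h_e$ for fewer than $\mu|E|$ indices $e\in E$. Start from $E=[k]$. As long as $E$ is not spread, take a subspace that violates the condition, and keep only the indices whose vectors lie in it. Each such step retains at least a fraction $\mu$ of the indices and lowers $\dim\spn{E}$ by at least $r$. There are thus at most $j/r\le100/(\kappa\theta)$ steps, and we end with a spread set satisfying
\[
|E|\ge\mu^{100/(\kappa\theta)}k\ge k^{9/10}.
\]
Let $W=\spn{E}$ and $J=\dim W\le j$. From now on, $\beta$ denotes the bias on $W^*$ of the list $(h_e)_{e\in E}$.

The set $P$ is constructed with the help of three lemmas. The first is the usual moment bound for $w$-wise independent signs.

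\begin{lemma}
\label{LemFew}
At most $2^{J-\kappa j}$ functionals $f\in W^*$ have $|\beta(f)|>\eps$. In particular, $J\ge\kappa j$.
\end{lemma}

\bproof
For $f$ uniform in $W^*$ and independent random indices $e_1,\ldots,e_w$,
\[
\Ex_f\,\beta(f)^w=\Pr[h_{e_1}+\cdots+h_{e_w}=0].
\]
Since any $w$ of the vectors are independent, the sum vanishes only if every index occurs an even number of times. In that case the $w$ positions can be split into pairs that carry equal indices. There are at most $w^{w/2}$ pairings, and each has this property with probability $|E|^{-w/2}$. As $w$ is even, Markov's inequality gives
\[
\Pr_f\big[|\beta(f)|>\eps\big]\le\Big(\frac{w}{\eps^2|E|}\Big)^{w/2}
\le\big(k^{\frac1{20}+\frac25-\frac9{10}}\big)^{w/2}
\le k^{-w/5}\le\exp(-\delta j/25)\le2^{-\kappa j}.
\]
The second assertion follows because $\beta(0)=1$.
\eproof

A random puncturing removes each functional with probability about one half, unless that functional is strongly biased towards zero. The few functionals of intermediate bias therefore die out well before the whole space does.

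\begin{lemma}
\label{LemGap}
There is a set $P_1\subseteq E$ such that $V=P_1^\perp$ has dimension at least $\lfloor\kappa j/2\rfloor$, and every $f\in V$ satisfies
\begin{equation}
\label{EqnGap}
|\beta(f)|\le\eps\qquad\text{or}\qquad\beta(f)>\theta .
\end{equation}
\end{lemma}

\bproof
Let $P_1$ consist of $t=J-\lfloor\kappa j/2\rfloor$ independent random indices. Then $\dim V\ge J-t$. A functional that violates~\eqref{EqnGap} has bias at most $\theta$, so it lies in $V$ with probability at most $((1+\theta)/2)^t$. By Lemma~\ref{LemFew}, the expected number of such functionals in $V$ is at most
\[
2^{J-\kappa j-t}(1+\theta)^t\le2^{-\kappa j/2}\exp(\theta j)
=\big(2^{-1/2}\exp(1/4)\big)^{\kappa j}<1 .
\]
Hence some choice of $P_1$ leaves none of them.
\eproof

Fix such a set $P_1$, and let
\[
S=\{f\in V:\beta(f)>\theta\}.
\]
Note that $0\in S$. The gap~\eqref{EqnGap} makes $S$ approximately closed under addition, and together with the spreadness of $E$ this bounds its size. (Sets of large Fourier coefficients have been combined with Freiman-type theorems before, for example in~\cite{BZ}.)

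\begin{lemma}
\label{LemSmall}
We have $|S|\le2^{2r}$.
\end{lemma}

\bproof
Let $f$ and $g$ be independent and uniform in $S$. By the Cauchy--Schwarz inequality, and by~\eqref{EqnGap} applied to $f+g\in V$,
\[
\theta^2\le\Big(\Ex_e\Ex_f(-1)^{f(h_e)}\Big)^2
\le\Ex_e\Big(\Ex_f(-1)^{f(h_e)}\Big)^2
=\Ex_{f,g}\,\beta(f+g)\le\Pr[f+g\in S]+\eps .
\]
So $\Pr[f+g\in S]\ge\theta^2/2$ by~\eqref{EqnLarge}. Let $R(z)$ be the number of pairs in $S^2$ with sum $z$. The number of solutions of $f_1+f_2=f_3+f_4$ in $S^4$ is
\[
\sum_{z\in V}R(z)^2\ge\frac1{|S|}\Big(\sum_{z\in S}R(z)\Big)^2\ge\frac{\theta^4}4|S|^3 .
\]
Lemma~\ref{LemAdditive} now gives a coset $f_0+H\subseteq V$ with $|S\cap(f_0+H)|\ge\eta\max\{|S|,|H|\}$.

At least a fraction $\eta$ of this coset has bias above $\theta$. By~\eqref{EqnGap}, the rest has bias at least $-\eps$. Inequality~\eqref{EqnCoset} therefore gives
\[
\Pr_e[h_e\in H^\perp]\ge\eta\theta-\eps\ge\mu .
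\]
The codimension of $H^\perp$ in $W$ is $\dim H$. Since $E$ is spread, $\dim H<r$. Consequently $|S|\le|H|/\eta\le2^r/\eta\le2^{2r}$.
\eproof

To finish the proof of Theorem~\ref{ThmBias}, we remove the nonzero elements of $S$ by a little more puncturing. Random puncturing is ineffective against functionals that vanish on almost all columns, so we treat these first. Call $g\in V$ \emph{light} if $\beta(g)\ge1-\theta/2$, and let $L$ be the span of the light functionals. If $f\in S$ and $g$ is light, then
\[
|\beta(f+g)-\beta(f)|\le2\Pr_e[g(h_e)=1]=1-\beta(g)\le\theta/2 .
\]
Thus $\beta(f+g)>\theta/2\ge\eps$, and~\eqref{EqnGap} forces $f+g\in S$. Starting from $0\in S$ and adding light functionals one at a time, we obtain $L\subseteq S$. By Lemma~\ref{LemSmall}, $\dim L\le2r$.

The vectors $h_e$ span $W$, so any nonzero subspace of $W^*$ loses a dimension when we impose a suitable condition $f(h_e)=0$. Hence there is a set $P_2\subseteq E$ with $|P_2|\le2r$ and $L\cap P_2^\perp=\{0\}$.

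Every $f\in S\setminus L$ fails to be light, so $\Pr_e[f(h_e)=0]<1-\theta/4$. Let $P_3$ consist of $\lceil8r/\theta\rceil$ independent random indices. The expected size of $(S\setminus L)\cap P_3^\perp$ is at most $2^{2r}\exp(-2r)<1$, so we may choose $P_3$ to make this set empty.

Put $P=P_1\cup P_2\cup P_3$. Every nonzero $f\in P^\perp$ lies in $V\setminus S$, and so has $|\beta(f)|\le\eps$. Finally,
\[
\dim\big(W/\spn{P}\big)=\dim P^\perp
\ge\Big\lfloor\frac{\kappa j}2\Big\rfloor-2r-\Big\lceil\frac{8r}\theta\Big\rceil
\ge\frac{\kappa j}2-\frac{10r}\theta-2
\ge\frac{3\kappa j}{10}-2\ge\frac{\kappa j}4=\frac{\delta j}{80}.
\]
\eproof

\section{Embedding arbitrary codes}
\label{SecEmbed}

We now build a prescribed code $\Target$ inside the minor of Theorem~\ref{ThmBias}. We select linearly independent columns, indexed by a set $T$, to serve as the coordinates of $\Target$. By~\eqref{EqnMinor}, a vector $x\in\F^T$ becomes a codeword of the minor once we puncture a set of columns that add up to $\sum_tx_th_t$. This set should be small, since puncturing uses up dimension, and it must create no other new codeword. The following lemma supplies such sets. It rests on the fact~\eqref{EqnSmooth} that short sums from a small-bias list are almost uniform, which also underlies the code smoothing technique of Brakerski et al.~\cite{BLVW}.

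\begin{lemma}
\label{LemSum}
Let $(v_e)_{e\in E}$ be an $\eps$-biased list in a space of dimension $J$, and let $Y$ be a subspace with $\dim Y\le J/4$. Let $s\ge2$ be an even integer such that
\begin{equation}
\label{EqnS}
\eps^{s/2}\le2^{-J-1},\qquad s\le J/4,\qquad\eps s\le1/10 .
\end{equation}
Then for every $\tau\in Y$ there are $e_1,\ldots,e_s\in E$ with $v_{e_1}+\cdots+v_{e_s}=\tau$, such that $\sum_{a\in A}v_{e_a}\notin Y$ for every nonempty proper subset $A$ of $[s]$.
\end{lemma}

\bproof
Choose $e_1,\ldots,e_s$ independently at random, and write $\sigma_A=\sum_{a\in A}v_{e_a}$. If $|A|\ge s/2$, then~\eqref{EqnSmooth} applied to the zero subspace gives
\begin{equation}
\label{EqnPoint}
\tfrac12\,2^{-J}\le\Pr[\sigma_A=y]\le\tfrac32\,2^{-J}\qquad\text{for every }y .
\end{equation}
Call the tuple \emph{bad} if $\sigma_{[s]}=\tau$ and $\sigma_A\in Y$ for some nonempty proper $A$. Since $\tau\in Y$, the complement of $A$ then has the same property, so we may take $|A|\le s/2$.

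Fix such a set $A$. By~\eqref{EqnSmooth}, $\Pr[\sigma_A\in Y]\le2^{-3J/4}+\eps^{|A|}$. Given the indices in the positions of $A$, the remaining vectors add up to $\tau+\sigma_A$ with probability at most $\frac32\,2^{-J}$, by~\eqref{EqnPoint}. We sum over $A$ and use~\eqref{EqnS}, which in particular gives $J\ge8$:
\[
\Pr[\text{bad}]\le\tfrac32\,2^{-J}\Big(2^{s-3J/4}+(1+\eps)^s-1\Big)
\le\tfrac32\,2^{-J}\Big(\tfrac1{16}+\exp(\tfrac1{10})-1\Big)<\tfrac12\,2^{-J}.
\]
By~\eqref{EqnPoint}, this is less than $\Pr[\sigma_{[s]}=\tau]$. Some tuple with sum $\tau$ is therefore not bad.
\eproof

The construction applies Lemma~\ref{LemSum} once for each generator of $\Target$. Let $\lambda=\log(1/\eps)=(\log k)/5$.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
\textbf{Embedding procedure}
\begin{enumerate}
\item Take as input a basis $d_1,\ldots,d_b$ of a code $\Target\subseteq\F^m$. Let $h_1,\ldots,h_k$ be given by Proposition~\ref{PropHighRate}, and let $P_0\subseteq E$ be the sets given by Theorem~\ref{ThmBias}.
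\item Choose a set $T\subseteq E$ of $m$ indices whose vectors are linearly independent modulo $\spn{P_0}$. Identify $\F^m$ with $\F^T$.
\item For $i=0,\ldots,b-1$:
\begin{enumerate}
\item[(a)] Let $Q_i=\spn{E}/\spn{P_i}$ and $J_i=\dim Q_i$. Let $\pi_i:\F^T\to Q_i$ send $x$ to the class of $\sum_tx_th_t$, and let $Y_i$ be the image of $\pi_i$.
\item[(b)] Apply Lemma~\ref{LemSum} to the image of $(h_e)_{e\in E}$ in $Q_i$, with $Y=Y_i$, $\tau=\pi_i(d_{i+1})$ and $s=2\lceil(J_i+1)/\lambda\rceil$.
\item[(c)] Set $P_{i+1}=P_i\cup\{e_1,\ldots,e_s\}$.
\end{enumerate}
\item Output $T$ and $P_b$.
\end{enumerate}}}
\medskip

Each round uses up only a fraction $O(1/\log k)$ of the remaining dimension, and that dimension can be halved $\Omega(\log k)$ times. This is why $\Omega(\log^2k)$ rounds are possible.

\begin{theorem}
\label{ThmMinor}
For every $\delta\in(0,1]$ there is $k_0(\delta)$ such that the following holds. Let $\Code$ be a binary linear code of dimension $k\ge k_0(\delta)$ and relative distance at least $\delta$. Then every binary linear code $\Target$ whose length $m$ and dimension $b$ satisfy
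\[
m\le k^{1/40}\qquad\text{and}\qquad b\le\frac{(\log k)^2}{2000}
\]
is a minor of $\Code$.
\end{theorem}

\bproof
By Theorem~\ref{ThmBias}, $\delta j/80\le J_0\le j$. For $i\le b$ we have $4i/\lambda\le(\log k)/100\le0.015\ln k$. Since $k$ is large, it follows that
\begin{equation}
\label{EqnRoom}
J_0\exp(-4i/\lambda)\ge\frac{\delta j}{80}\,k^{-0.015}\ge k^{1/30}\ge4m
\qquad(0\le i\le b).
\end{equation}
In particular $J_0\ge m$. The images of the vectors $h_e$ span $Q_0$, so Step~2 can be carried out.

We show by induction that the procedure constructs $P_i$ for each $i\le b$, and that
\begin{equation}
\label{EqnInvariant}
T\cap P_i=\emptyset,\qquad
\ker\pi_i=\operatorname{span}\{d_1,\ldots,d_i\},\qquad
J_i\ge J_0\exp(-4i/\lambda).
\end{equation}
For $i=0$ this follows from the choice of $T$. Suppose that it holds for some $i<b$.

We first check the hypotheses of Lemma~\ref{LemSum}. The list in $Q_i$ is $\eps$-biased because $Q_i$ is a quotient of $Q_0$. By~\eqref{EqnRoom}, $J_i\ge k^{1/30}$ and $\dim Y_i\le m\le J_i/4$. The choice of $s$ gives $\eps^{s/2}\le2^{-J_i-1}$. For large $k$ we have $\lambda\ge12$ and
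\[
s\le3J_i/\lambda\le J_i/4,\qquad\eps s\le\eps j\le k^{-3/20}\le1/10 .
\]
So the lemma applies. None of the indices $e_1,\ldots,e_s$ belongs to $T$, because the image of each $h_{e_a}$ lies outside $Y_i$.

Let $U\subseteq Q_i$ be the span of the images of $h_{e_1},\ldots,h_{e_s}$, so that $Q_{i+1}=Q_i/U$. Every element of $U$ is the sum of a subset of these $s$ images. By Lemma~\ref{LemSum}, such a sum lies in $Y_i$ only for the empty subset and the full subset. Hence $U\cap Y_i=\{0,\pi_i(d_{i+1})\}$, and
\[
\ker\pi_{i+1}=\pi_i^{-1}(U\cap Y_i)=\operatorname{span}\{d_1,\ldots,d_{i+1}\}.
\]
Moreover, since $\lambda\ge12$,
\[
J_{i+1}\ge J_i-s\ge J_i(1-3/\lambda)\ge J_i\exp(-4/\lambda).
\]
This proves~\eqref{EqnInvariant} for $i+1$.

By~\eqref{EqnMinor}, $\Code_1[T;P_b]=\ker\pi_b=\Target$. Since $\Code_1$ is a minor of $\Code$, so is $\Target$.
\eproof

\noindent\textbf{Remark:} For large $k$, the theorem covers all binary linear codes of length at most $(\log k)^2/2000$. A class of binary linear codes that omits even one code as a minor is therefore not asymptotically good. This is the binary case of the theorem of Nelson and van Zwam~\cite{NvZ}. Theorem~\ref{ThmMinor} also needs no assumption on the rate: the blocklength of $\Code$ does not appear in it.

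\section{Hardness of ML decoding}
\label{SecHard}

\subsection{Reduction from satisfiability}

It is well known that a decoder for a code also decodes its minors. One gives cost zero to the punctured coordinates and a large negative cost to the shortened ones. We apply this observation to a minor that encodes 3-SAT. A formula on $b$ variables is presented by the characteristic vector of its set of clauses. Each clause involves one, two or three distinct variables, so there are at most $8b^3$ possible clauses.

\begin{theorem}
\label{ThmHard}
For every $\delta\in(0,1]$ there is $k_1(\delta)$ such that the following holds. Suppose that some binary linear code of dimension $k\ge k_1(\delta)$ and relative distance at least $\delta$ has an ML decoder of size $M$. Then satisfiability of 3-CNF formulas on
\[
b=\big\lfloor(\log k)^2/2000\big\rfloor
\]
variables is decided by a circuit of size $M+b^{O(1)}$.
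\end{theorem}

\bproof
Let $\Code$ be the given code. Define a code $\Target$ with one coordinate for each set $A\subseteq[b]$ with $1\le|A|\le3$. It has one codeword $x$ for each assignment $z\in\F^b$, given by
\[
x_A=\bigoplus_{i\in A}z_i .
\]
This code has dimension $b$ and length at most $b^3$, and $b^3\le k^{1/40}$ for large $k$. By Theorem~\ref{ThmMinor}, $\Target=\Code[T;P]$ for some sets $T$ and $P$. These sets do not depend on the formula.

Consider a clause on the set of variables $B$, and let $a\in\F^B$ be the unique assignment to $B$ that falsifies it. Write $a_A=\bigoplus_{i\in A}a_i$, regard each $x_A$ as an integer in $\{0,1\}$, and put $x_\emptyset=0$. Then
\[
\mathbf 1\{z\text{ falsifies the clause}\}
=\prod_{i\in B}\frac{1+(-1)^{a_i+z_i}}2
=2^{-|B|}\sum_{A\subseteq B}(-1)^{a_A}(1-2x_A).
\]
Up to an additive constant, four times the indicator that $z$ satisfies the clause is therefore
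\[
\sum_{\emptyset\ne A\subseteq B}2^{3-|B|}(-1)^{a_A}x_A .
\]
The coefficients are integers, and their absolute values add up to less than $8$. Summing over the clauses of a formula, we obtain integers $\gamma_A$ such that
\begin{equation}
\label{EqnCount}
4\cdot\#\{\text{clauses satisfied by }z\}=\text{constant}+\sum_A\gamma_Ax_A,
\qquad\sum_A|\gamma_A|<64b^3 .
\end{equation}

Give the coordinates in $T$ the costs $\gamma_A$, those in $P$ the cost $0$, and all others the cost $-64b^3$. For large $k$, all costs lie in $\{-k,\ldots,k\}$. A codeword with a one outside $T\cup P$ has negative value in~\eqref{EqnML}, whereas the zero codeword has value $0$. Hence every ML codeword $\widehat x$ vanishes outside $T\cup P$, and $\widehat x_T\in\Target$. Conversely, each $x\in\Target$ extends to a codeword of $\Code$ of value $\sum_A\gamma_Ax_A$. So $\widehat x_T$ maximizes this sum over $\Target$. By~\eqref{EqnCount}, the assignment $z_i=\widehat x_{\{i\}}$ satisfies as many clauses as possible.

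The required circuit computes the numbers $\gamma_A$, feeds them to the decoder with all other costs hard-wired, and tests whether the resulting assignment satisfies the formula. Apart from the decoder, it has $b^{O(1)}$ gates.
\eproof

\subsection{Consequences for decoders}

A \emph{randomized decoder} is a circuit with additional uniformly random input bits. It has \emph{success probability} $p$ if, for every $\gamma\in\{-k,\ldots,k\}^n$, it outputs an ML codeword with probability at least $p$.

\begin{corollary}
\label{CorHard}
Assume the non-uniform ETH. There is a constant $c>0$ such that, for every $\delta\in(0,1]$ and all sufficiently large $k$, every ML decoder for every binary linear code of dimension $k$ and relative distance at least $\delta$ has size at least $k^{c\log k}$. For every asymptotically good family of binary linear codes, randomized decoders of size $M$ and success probability $p>0$ satisfy
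\[
M/p\ge n^{\Omega(\log n)} .
\]
\end{corollary}

\bproof
Theorem~\ref{ThmHard} shows that the size $M$ of an ML decoder satisfies $M+b^{O(1)}\ge2^{c_0b}$. This gives the first assertion with $c=c_0/4000$.

For the second assertion we use Adleman's argument~\cite{Adleman}. Run the randomized decoder $\lceil2n\ln(2k+1)/p\rceil$ times independently, discard the outputs that are not codewords, and return the best remaining one. On a given $\gamma$, this fails with probability at most $(2k+1)^{-2n}$. There are only $(2k+1)^n$ cost vectors, so some fixed choice of the random bits works for all of them. We obtain an ML decoder of size $n^{O(1)}M/p$. The first assertion now applies, with $k=\Omega(n)$.
\eproof

\noindent\textbf{Remarks:}
\begin{enumerate}
\item[(a)] The expander codes of~\cite{DGW} have expansion factor above $1/2$, and hence linear minimum distance~\cite{SS}. So Corollary~\ref{CorHard} applies to every such family of positive rate. Under the hypothesis, each polynomial-time decoder, including the facet-guessing and bit-guessing algorithms of~\cite{DGW}, has cost vectors on which it finds an ML codeword with probability at most $n^{-\Omega(\log n)}$.

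\item[(b)] A much weaker hypothesis suffices to exclude polynomial size. Suppose that a good family contains, for every large $K$, a code of dimension between $K$ and $K^2$. Taking $\log K=\lceil\sqrt{2000\,b}\,\rceil$ in Theorem~\ref{ThmHard}, we see that polynomial-size decoders for this one family would give circuits of size $2^{O(\sqrt b)}$ for 3-SAT on $b$ variables, for all $b$.

\item[(c)] The assumption on the distance cannot simply be dropped. Cycle codes of cubic graphs of logarithmic girth have constant rate, minimum distance $\Theta(\log n)$, and polynomial-time ML decoders~\cite{GT,Kashyap}.
\end{enumerate}

\section{Conclusions}
\label{SecConclusions}

We have shown that linear minimum distance alone forces a binary linear code to contain, as minors, all short codes up to a superlogarithmic dimension. Under the non-uniform ETH, this rules out polynomial-time ML decoding for every good binary linear code. The failures that remain after facet guessing, or after any other efficient improvement of LP decoding, thus cannot all be removed by a better choice of such a code.

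Our lower bound concerns worst-case cost vectors, and it says nothing against near-optimal decoding of typical channel outputs. Two questions remain open. First, the bound is quasi-polynomial, and we have not proved NP-hardness. NP-hardness under non-uniform reductions would follow if $\log^2k$ in Theorem~\ref{ThmMinor} could be replaced by a power of $k$. This seems to require a method that creates many codewords of the minor at once. Second, the reduction uses erased positions and highly reliable positions, so it does not apply to the binary symmetric channel. We do not know whether nearest-codeword decoding in the Hamming metric is also hard for every good code.

\end{document}
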